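\documentclass{article}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\def\qed{\ \hfill\fbox{}}

\title{{\bf Adding edges to weakly chordal graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weakly chordal graphs, that is, graphs with no hole and no
antihole of length at least five.  We prove that this class is
sandwich monotone: whenever one weakly chordal graph is a spanning
subgraph of another, the missing edges can be added one at a time so
that every graph on the way is weakly chordal.  This extends the
theorem of Heggernes, Mancini, Papadopoulos and Sritharan on chordal
bipartite graphs.  It follows that minimal weakly chordal completions
of an arbitrary graph can be recognized and computed in polynomial
time.
\end{abstract}

\section{Introduction}

For two graphs $G,G'$ on the same vertex set we write $G\subseteq G'$
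if every edge of $G$ is an edge of $G'$.  A class of graphs is
\emph{sandwich monotone} \cite{hegpap} if, for any two members
$G\subseteq G'$, one can go from $G$ to $G'$ by adding one edge at a
time without leaving the class.  A \emph{completion} of an arbitrary
graph $G$ is a member $M$ of the class with $G\subseteq M$, and it is
\emph{minimal} if no other completion of $G$ is contained in $M$.  In a
sandwich monotone class minimality is easy to test, since it suffices
to try deleting each added edge separately.  Rose, Tarjan and Lueker
\cite{rtl} proved that \emph{chordal graphs are sandwich monotone}, a
basic fact in the theory of minimal triangulations.  The same holds for
split graphs \cite{hegman} and for threshold and chain graphs
\cite{hegpap}.  Answering a question of Bakonyi and Bono \cite{bakbon},
Heggernes, Mancini, Papadopoulos and Sritharan \cite{hmps} proved that
\emph{strongly chordal graphs and chordal bipartite graphs are sandwich
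monotone}.

Chordless cycles of length at least four are \emph{holes}, their
complements are \emph{antiholes}, and we call them \emph{long} when
they have at least five vertices.  A graph is \emph{weakly chordal}
\cite{hay85} if it contains no long hole and no long antihole.  This
class includes all those named above.  Whether it is sandwich monotone
is left open in \cite{hegpap,hmps}.  We know of no later progress on
this question, and of no polynomial algorithm for minimal weakly
chordal completions.  What is known is the case where $G'$ is complete
or $G$ has no edge.  Indeed, every weakly chordal graph other than a
clique has a \emph{two-pair}, that is, two non-adjacent vertices joined
only by chordless paths of length $2$ \cite{hhm}, and adding the edge
between them keeps the graph weakly chordal \cite{spisri,hay96}.  In
general no edge of $G'$ need join a two-pair of $G$, as one sees by
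closing a four-vertex path into a cycle.  We settle the general case.

\begin{theorem}\label{thm:main}
Let $G\subseteq G'$ be weakly chordal graphs.  The edges of $G'$ that
are not in $G$ can be ordered $e_1,\ldots,e_k$ so that
$G+e_1+\cdots+e_i$ is weakly chordal for every $i$.
\end{theorem}

The proof adapts the method used by Maffray and Trotignon \cite{maftro}
and by L\'ev\^eque, Maffray, Reed and Trotignon \cite{lmrt} to find
even pairs in Artemis graphs.  There one takes an extremal co-connected
set $T$, studies the paths that leave the common neighbourhood of $T$,
and continues the search inside that neighbourhood.  As observed in
\cite{lmrt}, the same method applied in the complement corresponds to
Hayward's handles \cite{hay97}.  We use both versions.  The new point
is to make the extremal choice in two graphs at once, measuring
connectedness in $G$ and co-connectedness in $G'$.

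We say that a vertex \emph{sees} its neighbours and \emph{misses} the
other vertices.  Let $K$ be a graph with vertex set $V$, and let
$X\subseteq V$.  We write $\overline{K}$ for the complement of $K$,
$K[X]$ for the subgraph induced by $X$, and $K\setminus X$ for
$K[V\setminus X]$.  The vertices outside $X$ that see some vertex of
$X$ form the set $N(X)$.  Those that see all of $X$ are
\emph{$X$-complete} and form the set $C(X)$.  Two disjoint sets are
\emph{complete} to each other if all edges between them are present.  A
non-empty set $X$ is \emph{connected} if $K[X]$ is connected, and
\emph{co-connected} if $\overline{K}[X]$ is.  The \emph{co-components}
of $K$ are the vertex sets of the components of $\overline{K}$.  An
\emph{antipath} is a chordless path of $\overline{K}$.  Lengths are
counted in edges, and we identify components, paths, holes and their
complements with their vertex sets.

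\section{The method}

Throughout this section $K$ is a weakly chordal graph with vertex set
$V$.  Call a set $S\subseteq V$ \emph{admissible} in $K$ if adding a
new vertex whose neighbourhood is $S$ gives a weakly chordal graph.  An
\emph{$S$-obstruction} is either
\begin{itemize}
\item a chordless path of length at least $3$ with its ends in $S$ and
its interior outside $S$, or
\item an antipath of length at least $3$ with its ends outside $S$ and
its interior in $S$.
\end{itemize}
These are exactly what remains of a long hole or long antihole through
the new vertex when that vertex is deleted.  The following facts are
therefore immediate from the definitions.

\begin{lemma}\label{lem:basic}
For any $S\subseteq V$: \\
(1) $S$ is admissible if and only if there is no $S$-obstruction.  In
particular $S$ is admissible when $|S|\le 1$. \\
(2) If $S$ is admissible in $K$, then $V\setminus S$ is admissible in
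$\overline{K}$, and $S\cap W$ is admissible in $K[W]$ for every
$W\subseteq V$. \\
(3) If $Q$ is an $S$-obstruction, then $Q\setminus S$ is connected and
$Q\cap S$ is co-connected.  Every vertex of $Q\cap S$ sees a vertex of
$Q\setminus S$, and every vertex of $Q\setminus S$ misses a vertex of
$Q\cap S$.
\end{lemma}

We take from \cite{maftro} the weakly chordal form of the lemma of
Roussel and Rubio.

\begin{lemma}[\cite{maftro}]\label{lem:rr}
Let $T$ be co-connected and let $P$ be a chordless path of length at
least $3$ in $K\setminus T$ whose ends are $T$-complete.  Then some
interior vertex of $P$ is $T$-complete.
\end{lemma}

We need two consequences of it.  The first is a form of the known fact
that weakly chordal graphs are closed under edge contraction, and the
second is Hayward's theorem on minimal cutsets.  We include their short
proofs.

\begin{lemma}\label{lem:contract}
(1) If $T$ is co-connected, then $C(T)$ is admissible in $K\setminus
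T$. \\
(2) If $J$ is connected, then $N(J)$ is admissible in $K\setminus J$.
\end{lemma}
\emph{Proof.} Let $Q$ be a $C(T)$-obstruction in $K\setminus T$.  By
Lemma~\ref{lem:rr} it is an antipath with its ends outside $C(T)$.
These ends are adjacent and each of them misses a vertex of $T$, so
they are joined by an antipath of length at least $2$ with interior in
$T$.  Together with $Q$ this forms a long antihole, a contradiction.
This proves (1), and (2) is (1) applied to $\overline{K}$.  \qed

\begin{lemma}[\cite{hay85}]\label{lem:hay}
Let $S$ be admissible, let $T\subseteq S$ be co-connected, and let
$Z\subseteq V\setminus S$ be connected.  If $T\subseteq N(Z)$, then $Z$
contains a $T$-complete vertex.
\end{lemma}
\emph{Proof.} We use induction on $|T|$, the case $|T|=1$ being clear.
Add a vertex $r$ with neighbourhood $S$.  Choose $t\in T$ such that
$T'=T\setminus\{t\}$ is co-connected.  By induction $Z$ contains a
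$T'$-complete vertex.  Let $z$-$\cdots$-$p$ be a shortest path in $Z$
from a $T'$-complete vertex $z$ to a neighbour $p$ of $t$.  If $z\neq
p$, then $z$-$\cdots$-$p$-$t$-$r$ is a chordless path of length at
least $3$ whose only $T'$-complete vertices are its ends, contrary to
Lemma~\ref{lem:rr}.  So $z=p$, and this vertex is $T$-complete.  \qed

\

Now let $G\subseteq G'$ be weakly chordal, and let $F$ be the set of
edges of $G'$ that are not in $G$.  By induction on $|F|$,
Theorem~\ref{thm:main} follows if, whenever $|F|\ge 2$, we can find a
weakly chordal graph strictly between $G$ and $G'$.
Section~\ref{sec:star} does this when all edges of $F$ have a common
end.  In the other case we look for a connected set $A$ of $G$ whose
neighbourhood splits into two parts that are complete to each other in
$G'$ but not in $G$.  Section~\ref{sec:side} describes a minimal such
set, and Section~\ref{sec:inter} shows that all the edges missing
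between the two parts can then be added together.

\section{Adding edges at one vertex}
\label{sec:star}

\begin{lemma}\label{lem:star}
Let $R\subsetneq S$ be admissible sets in a weakly chordal graph $K$.
Then $R\cup\{y\}$ is admissible for some $y\in S\setminus R$.
\end{lemma}
\emph{Proof.} Take a counterexample in which the vertex set $V$ of $K$
is as small as possible and, subject to this, $Y=S\setminus R$ is as
small as possible.  Then $|Y|\ge 2$, and no admissible set lies
strictly between $R$ and $S$.  Also $R\neq\emptyset$ by
Lemma~\ref{lem:basic}(1).  We first claim that:
\begin{equation}\label{eq:conn}
\mbox{$V\setminus R$ is connected and $N(V\setminus R)=R$.}
\end{equation}
Let $Z$ be a component of $K\setminus R$ that meets $Y$, put $W=Z\cup
N(Z)$, and suppose that $W\neq V$.  The lemma applied to $R\cap W$ and
$S\cap W$ in $K[W]$ gives a vertex $y\in Y\cap Z$ such that $(R\cap
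W)\cup\{y\}$ is admissible in $K[W]$.  Any $(R\cup\{y\})$-obstruction
$Q$ in $K$ contains $y$, since $R$ is admissible.  By
Lemma~\ref{lem:basic}(3) we get $Q\setminus R\subseteq Z$ and $Q\cap
R\subseteq N(Z)$, so $Q$ lies in $K[W]$, which is impossible.  Thus
$R\cup\{y\}$ is admissible and lies strictly between $R$ and $S$, a
contradiction.  So (\ref{eq:conn}) holds.

In $\overline{K}$, the sets $V\setminus S$ and $V\setminus R$ are
admissible, differ in at least two vertices, and have no admissible set
strictly between them.  So the same argument applies there, and it
gives:
\begin{equation}\label{eq:coconn}
\mbox{$S$ is co-connected and no vertex is $S$-complete.}
\end{equation}
Next we claim that:
\begin{equation}\label{eq:J}
\parbox{0.82\textwidth}{For every co-component $T$ of $K[R]$ there are
a component $J$ of $K\setminus S$ and a vertex $b\in J$ such that
$T\cup Y\subseteq N(J)$ and $R\cup\{b\}$ is admissible.}
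\end{equation}
The set $C(T)$ contains $R\setminus T$.  By (\ref{eq:conn}) and
Lemma~\ref{lem:hay} it also contains a vertex outside $R$.  Both
$R\setminus T$ and $C(T)$ are admissible in $K\setminus T$, the latter
by Lemma~\ref{lem:contract}(1).  By the minimality of $V$, there is a
vertex $b\in C(T)\setminus R$ such that $(R\setminus T)\cup\{b\}$ is
admissible in $K\setminus T$.  So any $(R\cup\{b\})$-obstruction $Q$ in
$K$ meets $T$, and it contains $b$ since $R$ is admissible.  But $T$ is
complete to $(R\setminus T)\cup\{b\}$, so $Q\cap(R\cup\{b\})$ is not
co-connected, contrary to Lemma~\ref{lem:basic}(3).  Hence $R\cup\{b\}$
is admissible, and consequently $b\notin S$.

Let $J$ be the component of $K\setminus S$ that contains $b$, and put
$S_1=R\cup N(J)$.  Then $T\subseteq N(J)$ and $S_1\subseteq S$.  Add to
$K$ a vertex $r$ with neighbourhood $R\cup\{b\}$.  In the resulting
weakly chordal graph the set $J\cup\{r\}$ is connected and has
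neighbourhood $S_1$, so $S_1$ is admissible in $K\setminus J$ by
Lemma~\ref{lem:contract}(2).  Thus any $S_1$-obstruction $Q$ in $K$
meets $J$.  Since $J$ is a component of $K\setminus S_1$, we have
$Q\setminus S_1\subseteq J$, so $Q$ is also an $S$-obstruction, which
is impossible.  Hence $S_1$ is admissible in $K$.  By (\ref{eq:conn}),
$J$ has a neighbour outside $R$, so $S_1\neq R$.  Therefore $S_1=S$ and
$Y\subseteq N(J)$.  So (\ref{eq:J}) holds.

Now fix $J$ and $b$ as in (\ref{eq:J}), for any co-component of $K[R]$.
We have $N(J)\neq S$, for otherwise Lemma~\ref{lem:hay} would give an
$S$-complete vertex, contrary to (\ref{eq:coconn}).  Since $S$ is
co-connected, we can take a shortest antipath
$x$-$x_1$-$\cdots$-$x_h$-$y$ in $S$ from a vertex $x\in S\setminus
N(J)$ to a vertex $y\in Y$, where $h\ge 0$.  Then $x\in R$ and
$x_1,\ldots,x_h\in R\cap N(J)$.

Suppose that $h\ge 1$.  By Lemma~\ref{lem:hay}, some vertex $j\in J$
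sees all of $x_1,\ldots,x_h,y$.  Then the antipath
$j$-$x$-$x_1$-$\cdots$-$x_h$-$y$ is an $R$-obstruction, a
contradiction.  So $h=0$, that is, $x$ misses $y$.  Let $J'$ be given
by (\ref{eq:J}) for the co-component of $K[R]$ that contains $x$.  Then
$x,y\in N(J')$, and so $J'\neq J$.  A shortest path from $b$ to $y$ in
$J\cup\{y\}$, followed by a shortest path from $y$ to $x$ with interior
in $J'$, is a chordless path of length at least $3$.  It is an
$(R\cup\{b\})$-obstruction, a contradiction.  \qed

\section{Looking for a minimal side}
\label{sec:side}

In this section and the next, $G\subseteq G'$ are weakly chordal graphs
with vertex set $V$, and $F=E(G')\setminus E(G)$.  Adjacency,
connectedness and the notation $N(\cdot)$ refer to $G$ unless another
graph is named.

A \emph{side} is a pair $(A,T)$ such that $A$ is connected, $T$ is a
co-component of $G'[N(A)]$, and $T$ is admissible in $G'[A\cup T]$.
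Note that $T$ is complete to $N(A)\setminus T$ in $G'$.  The side is
\emph{active} if some edge of $F$ joins $T$ to $N(A)\setminus T$.  A
set $W\subseteq V$ is \emph{quiet} if there is no active side $(A,T)$
with $A\subseteq W$.  A \emph{pivot} of a side $(A,T)$ is a vertex of
$A$ that is $T$-complete in $G'$.  By Lemma~\ref{lem:hay}, applied in
$G'[A\cup T]$, every side has a pivot.

\begin{lemma}\label{lem:pivot}
Let $(A,T)$ be a side, and let $a$ be a pivot of it such that
$A\setminus\{a\}$ is quiet.  Then: \\
(1) If $A'$ is a component of $G[A\setminus\{a\}]$, then $(A',T')$ is a
side for every co-component $T'$ of $G'[T\cap N(A')]$, and no edge of
$F$ joins $T\cap N(A')$ to $N(A')\setminus T$. \\
(2) The vertex $a$ is $T$-complete in $G$. \\
(3) The set $T$ is admissible in $G[A\cup T]$.
\end{lemma}
\emph{Proof.} We have $a\in N(A')\subseteq N(A)\cup\{a\}$, so $T$ is
complete to $N(A')\setminus T$ in $G'$.  Hence $T'$ is a co-component
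of $G'[N(A')]$.  It is admissible in $G'[A'\cup T']$ by
Lemma~\ref{lem:basic}(2), so $(A',T')$ is a side.  None of these sides
is active, since $A\setminus\{a\}$ is quiet.  This proves (1).

If a vertex $t\in T$ misses $a$, then $t\in N(A')$ for some component
$A'$ of $G[A\setminus\{a\}]$, and the edge $ta$ of $F$ contradicts (1).
This proves (2).

We prove (3) by induction on $|A|$.  Suppose that $Q$ is a
$T$-obstruction in $G[A\cup T]$.  By (2) and Lemma~\ref{lem:basic}(3),
the set $Q\cap A$ avoids $a$ and lies in one component $A'$ of
$G[A\setminus\{a\}]$, and $Q\cap T$ is a co-connected subset of
$N(A')$.  Since the sides in (1) are not active, distinct co-components
of $G'[T\cap N(A')]$ are complete to each other in $G$.  So $Q\cap T$
lies in one of them, say $T'$, and $Q$ is a $T'$-obstruction in
$G[A'\cup T']$.  But $A'$ is quiet, so this contradicts the induction
hypothesis applied to $(A',T')$ and any of its pivots.  \qed

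\

Say that a side $(A,T)$ is \emph{reduced} if it has exactly one pivot
$a$ and the set $A\setminus\{a\}$ is quiet.

\begin{lemma}\label{lem:minimal}
Let $(A,T)$ be an active side such that every proper subset of $A$ is
quiet.  Then $(A,T)$ is reduced.
\end{lemma}
\emph{Proof.} Lemma~\ref{lem:pivot} applies to every pivot.  Let $uv\in
F$ with $u\in T$ and $v\in N(A)\setminus T$.  Take a shortest path in
$G[A\cup\{v\}]$ from $v$ to a pivot, and let $a'$ be that pivot.
Suppose that there is another pivot $a$.  The path avoids $a$, so $v\in
N(A')$, where $A'$ is the component of $G[A\setminus\{a\}]$ that
contains $a'$.  Also $u\in N(A')$, because $u$ sees $a'$ by
Lemma~\ref{lem:pivot}(2).  This contradicts Lemma~\ref{lem:pivot}(1).
\qed

\begin{lemma}\label{lem:comp}
Let $(A,T)$ be a reduced side with pivot $a$, and let $A'$ be a
component of $G[A\setminus\{a\}]$.  Then $N(A')$ is admissible in
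$G[A'\cup N(A')]$.
\end{lemma}
\emph{Proof.} We first show that $(A',D)$ is a side for every
co-component $D$ of $G'[N(A')]$.  Since $T$ is complete to
$N(A')\setminus T$ in $G'$, either $D\subseteq T$ or $D\cap
T=\emptyset$.  The first case is Lemma~\ref{lem:pivot}(1), so consider
the second.  The set $A'$ contains no pivot of $(A,T)$.  By
Lemma~\ref{lem:hay}, applied in $G'[A\cup T]$, some vertex $x\in T$
therefore has no neighbour in $A'$ in the graph $G'$.  In the weakly
chordal graph $G'[A'\cup D\cup\{x\}]$ the neighbourhood of $x$ is
exactly $D$.  So $D$ is admissible in $G'[A'\cup D]$, and $(A',D)$ is a
side.

Since $A'$ is quiet, none of these sides is active, so the sets $D$ are
complete to each other in $G$.  By Lemma~\ref{lem:basic}(3), any
$N(A')$-obstruction in $G[A'\cup N(A')]$ is then a $D$-obstruction in
$G[A'\cup D]$ for some $D$.  Lemma~\ref{lem:pivot}(3), applied to
$(A',D)$, shows that there is none.  \qed

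\section{Finding an intermediate graph}
\label{sec:inter}

Given a side $(A,T)$, let $M(A,T)$ be the graph obtained from $G$ by
adding all missing edges between $T$ and $N(A)\setminus T$.  We have
$G\subseteq M(A,T)\subseteq G'$, and $M(A,T)\neq G$ exactly when the
side is active.

\begin{lemma}\label{lem:hybrid}
If $(A,T)$ is a reduced side, then $M(A,T)$ is weakly chordal.
\end{lemma}
\emph{Proof.} Let $a$ be the pivot, and put $M=M(A,T)$, $X=N(A)$,
$Y=X\setminus T$ and $B=V\setminus(A\cup X)$.  There is no edge between
$A$ and $B$, and $M$ differs from $G$ only between $T$ and $Y$.  By
Lemma~\ref{lem:contract}(2):
\begin{equation}\label{eq:out}
\mbox{There is no $X$-obstruction in $G[X\cup B]$.}
\end{equation}
Suppose that $M$ contains a long hole or long antihole $Q$.  Since $G$
is weakly chordal, $Q$ contains vertices $u\in T$ and $v\in Y$ with
$uv\in F$.

\medskip

{\it Case 1: $Q$ is a hole of $M$.}  As $T$ is complete to $Y$ in $M$,
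the set $Q\cap X$ induces in $M$ a path on two or three vertices.  Let
$s,s'$ be its ends.  Either $\{s,s'\}=\{u,v\}$, or $s,s'$ are
non-adjacent vertices that lie both in $T$ or both in $Y$.  The rest of
$Q$ is a path $P$ that lies in $A$ or in $B$, and $s$-$P$-$s'$ is a
chordless path of $G$ of length at least $3$.  By (\ref{eq:out}), $P$
lies in $A$.  By Lemma~\ref{lem:pivot}(3), $s$ and $s'$ are not both in
$T$.

Suppose that $s,s'\in Y$.  Then $u$ is the middle vertex of $Q\cap X$
and has no neighbour in $P$, so $a\notin P$ by
Lemma~\ref{lem:pivot}(2).  Hence $P$ lies in a component $A'$ of
$G[A\setminus\{a\}]$, and $s$-$P$-$s'$ contradicts
Lemma~\ref{lem:comp}.

So $\{s,s'\}=\{u,v\}$, and $P$ has at least three vertices.  By
Lemma~\ref{lem:pivot}(1), $P$ does not lie in a component of
$G[A\setminus\{a\}]$, so $a\in P$.  Since $a$ sees $u$, it is the end
of $P$ next to $u$.  Then $P\setminus\{a\}$ lies in a component $A'$ of
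$G[A\setminus\{a\}]$, and the path from $a$ to $v$ along $P$ has length
at least $3$.  This again contradicts Lemma~\ref{lem:comp}.

\medskip

{\it Case 2: $Q$ is an antihole of $M$ of length at least $6$.}  (An
antihole of length $5$ is a hole.)  We view $Q$ as a chordless cycle of
$\overline{M}$, and call \emph{arcs} the components of
$\overline{M}[Q\cap X]$.  Each arc lies in $T$ or in $Y$, so $u$ and
$v$ are in different arcs.  The \emph{borders} of an arc are the
vertices just before it and just after it along the cycle.  They are
not in $X$.  Since there are at least two arcs, the borders of an arc
are distinct and not consecutive, so they are adjacent in $G$.  Let
$d_1,d_2$ be the borders of the arc that contains $u$.  They lie both
in $A$ or both in $B$.

Suppose that $d_1,d_2\in A$.  Each of them misses a vertex of $T$, so
neither is $a$, and they lie in the same component $A'$ of
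$G[A\setminus\{a\}]$.  By Lemma~\ref{lem:pivot}(1), one of $u,v$ is not
in $N(A')$; call it $t$.  Every vertex of $Q\cap A'$ is consecutive
with $t$ on the cycle, so $Q\cap A'=\{d_1,d_2\}$ and $Q\setminus\{t\}$
is an antipath of $M$ from $d_1$ to $d_2$, of length at least $4$.
Each of its interior vertices sees $d_1$ or $d_2$, and so lies in
$N(A')$.  By Lemma~\ref{lem:pivot}(1), $M$ and $G$ coincide on $A'\cup
N(A')$.  So this antipath contradicts Lemma~\ref{lem:comp}.

Hence $d_1,d_2\in B$.  A vertex of $Q\cap A$ would be consecutive with
both $d_1$ and $d_2$, leaving no room on the cycle for $v$.  So
$Q\subseteq X\cup B$.  Each arc forms with its borders an antipath of
$G$, so by (\ref{eq:out}) each arc is a single vertex.  Let $d_3,d_4$
be the borders of $\{v\}$, named so that the cycle reads
$u,d_2,\ldots,d_3,v,d_4,\ldots,d_1$.  We cannot have both $d_2=d_3$ and
$d_4=d_1$, so by symmetry assume that $d_4\neq d_1$.  Put $d=d_4$ if
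$d_2=d_3$, and $d=d_3$ otherwise.  In either case $d$ is consecutive
neither with $u$ nor with $d_1$; when $d_2=d_3$ this is because the
cycle has length at least $6$.  Moreover $d_1$ is not consecutive with
$v$.  So $u$-$d$-$d_1$-$v$ is a chordless path of $G$ with interior in
$B$, contrary to (\ref{eq:out}).  \qed

\

\noindent\emph{Proof of Theorem~\ref{thm:main}.} We may assume that
$|F|\ge 2$, and we must find a weakly chordal graph strictly between
$G$ and $G'$.  If some vertex $u$ is an end of every edge of $F$, apply
Lemma~\ref{lem:star} to the graph $G\setminus\{u\}$ and the
neighbourhoods of $u$ in $G$ and in $G'$.  So assume that there is no
such vertex, and pick any $uv\in F$.  If $u$ and $v$ are in different
components of $G$, then $G+uv$ is weakly chordal, because long holes
and long antiholes have no cut-edge.  So let $P$ be a chordless path of
$G$ from $u$ to $v$, and let $a$ be its second vertex.

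Let $U$ consist of $u$ and all neighbours of $u$ in $G'$ other than
$a$, and let $A$ be the component of $G\setminus U$ that contains $a$.
We have $u\in N(A)\subseteq U$, so $(A,\{u\})$ is a side, and $a$ is
its only pivot.  Let $y$ be the first vertex after $a$ along $P$ that
is in $U$; it exists since $v\in U$.  Then $y\in N(A)$, and $uy\in F$
since $P$ is chordless.  So the side is active.

If $A\setminus\{a\}$ is quiet, then $(A,\{u\})$ is reduced, and
$M(A,\{u\})$ is weakly chordal by Lemma~\ref{lem:hybrid}.  It differs
from $G$.  It also differs from $G'$, since all its new edges are
incident with $u$.

Otherwise, choose an active side $(A^*,T^*)$ with $A^*\subseteq
A\setminus\{a\}$ and $A^*$ minimal.  By Lemmas~\ref{lem:minimal}
and~\ref{lem:hybrid}, $M(A^*,T^*)$ is weakly chordal, and it differs
from $G$.  Since $u$ has no neighbour in $A^*$, this graph does not
contain the edge $uv$, so it differs from $G'$.  \qed

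\section{Finding a minimal completion}

From now on $G$ is an arbitrary graph with $n$ vertices, and
completions are taken in the class of weakly chordal graphs.

\begin{quote}
{\bf Algorithm Find\_Minimal\_Completion}

{\it Input:} A graph $G$ and a completion $G'$ of $G$, for instance the
complete graph.

{\it Output:} A minimal completion $M$ of $G$ with $M\subseteq G'$.

{\it Method:} Set $M:=G'$.  \\
{\bf while} some edge $e\in E(M)\setminus E(G)$ is such that $M-e$ is
weakly chordal, set $M:=M-e$.  {\bf endwhile} \\
Return $M$.
\end{quote}

\begin{lemma}\label{lem:correct}
A completion $M$ of $G$ is minimal if and only if there is no edge
$e\in E(M)\setminus E(G)$ such that $M-e$ is weakly chordal.  Hence
Algorithm Find\_Minimal\_Completion is correct.
\end{lemma}
\emph{Proof.} The condition is clearly necessary.  Conversely, let
$M_0\subseteq M$ be another completion of $G$.  Apply
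Theorem~\ref{thm:main} to $M_0$ and $M$, and let $e$ be the last edge
of the ordering.  Then $e\notin E(G)$ and $M-e$ is weakly chordal.
\qed

\begin{lemma}
Suppose that $G'$ has $m$ edges, of which $k\ge 1$ are not in $G$.
Then the algorithm runs in time $O(k^2(n+m^2))$, and one can decide in
time $O(k(n+m^2))$ whether $G'$ itself is minimal.
\end{lemma}
\emph{Proof.} Weakly chordal graphs can be recognized in time
$O(n+m^2)$ \cite{hss}.  The condition of the loop is evaluated at most
$k+1$ times, and each evaluation uses at most $k$ recognition tests.
By Lemma~\ref{lem:correct}, the first evaluation decides whether $G'$
is minimal.  \qed

\

We have made no attempt to optimize these bounds.  Since the class is
closed under complementation, maximal weakly chordal spanning subgraphs
can also be recognized and computed in polynomial time.

Moreover, all completions of $G$ contained in $G'$ can be listed with
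polynomial delay, by the scheme that Kijima, Kiyomi, Okamoto and Uno
\cite{kkou} use for chordal graphs.  If $G'$ is minimal, output it.
Otherwise take an edge $e$ given by Lemma~\ref{lem:correct}, and recurse
on the pairs $(G,G'-e)$ and $(G+e,G')$.  The recursion has depth at
most $k$, and each of its leaves outputs a different graph.

\section{Comparison with neighbouring classes}

Chordal bipartite graphs are exactly the bipartite weakly chordal
graphs, and every subgraph of a bipartite graph is bipartite.  So
Theorem~\ref{thm:main} contains the theorem of \cite{hmps} on that
class.  In the other direction, the theorem fails for the most natural
larger classes.  Recall that a graph is \emph{Artemis} if it contains
no odd hole, no long antihole and no prism (two disjoint triangles
joined by three disjoint paths, with no other edge).

\begin{lemma}
None of the following classes is sandwich monotone: Artemis graphs,
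perfect graphs, graphs with no long antihole, graphs with no long hole.
\end{lemma}
\emph{Proof.} Let $G$ be the hole $v_1$-$\cdots$-$v_6$-$v_1$, and let
$G'=G+v_1v_3+v_4v_6$.  Both graphs belong to the first three classes.
The two graphs strictly between them contain a hole of length $5$,
which is also an antihole, so they belong to none of these classes.
For the last class, take complements.  \qed

\

Thus the exclusion of long holes and that of long antiholes are both
needed.  In particular, although the method comes from the study of
Artemis graphs, the conclusion does not extend to them.

\end{document}
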